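\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{defin}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lema}[theo]{Lemma}
\newtheorem{exam}[theo]{Example}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\sgn}{\operatorname{sgn}}
\newenvironment{pf}{\medskip\noindent{\bf Proof:} }{\hfill$\square$\medskip}

\begin{document}
\title{Rational homology of chessboard complexes\\ on arbitrary boards}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The rational homology of the chessboard complex of a rectangle was
computed by Friedman and Hanlon \cite{FH}, using the symmetry of the
board. We locate this homology for boards of every shape. Let $\mu$ and
$\nu$ be the smallest and the largest size of a maximal rook placement
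on a board, and magnify the board $t$ times. We prove that the resulting
complex has no rational homology below dimension $\mu t-O(\sqrt t)$,
and that it has some in every dimension from $\mu t+O(1)$ to
$\nu t-O(1)$. The theorem extends to matching complexes of blow-ups of
all graphs. Its vanishing part also holds for the cycle-free complexes
of Vre\'cica and \v Zivaljevi\'c \cite{VZ}, with consequences for random
boards and for cycle-free transversals.
\end{abstract}

\section{Introduction}

A board is a finite set of cells, arranged in rows and columns. The
non-taking rook placements on a board $A$ form the chessboard complex
$\Delta(A)$. If the rows and the columns are indexed by the same set,
a placement is a union of directed paths and cycles. The placements
without cycles form a subcomplex $\Omega(A)$. For the full square this
is the complex $\Omega_n$, which governs the symmetric homology of
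algebras \cite{AF}, \cite{VZ}.

Vre\'cica and \v Zivaljevi\'c proved that $\Omega_n$ is roughly
$2n/3$-connected, as the complex $\Delta_{n,n}$ of the square was known
to be \cite{BLVZ}. Torsion of order three prevents any essential
improvement over the integers \cite{SW}, \cite{VZ}. Over the rationals,
$\Delta_{n,n}$ is acyclic up to dimension about $n-\sqrt n$ \cite{FH}.
Rational acyclicity is all that Hall-type theorems require \cite{Mes},
but they require it for irregular boards, where the representation
theory behind \cite{FH} is not available.

We show that the rational homology of a large board of any shape sits
where the maximal rook placements do (Corollary~\ref{cor:boards}). This
is the bipartite case of Theorem~\ref{thm:main}, which treats the
blow-ups $G[t]$ of an arbitrary graph $G$. For all but $O(\sqrt t)$
dimensions, that theorem decides whether the matching complex of $G[t]$
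has rational homology.

Vanishing comes from a criterion that holds for every graph and every
digraph (Theorem~\ref{thm:vanish}). It shows that the complexes
$\Delta(A)$ and $\Omega(A)$ of expanding or random boards are rationally
acyclic almost up to their dimension
(Propositions~\ref{prop:expander} and~\ref{prop:random}), and it yields
a matroidal theorem on cycle-free transversals
(Theorem~\ref{thm:transversal}). Non-vanishing comes from explicit
cycles and cocycles.

We do not compute Betti numbers. For cycle-free complexes we prove only
the vanishing half of the main theorem, and the other half is left as a
conjecture in Section~\ref{sec:tight}.

\subsection{Earlier work}

The rational homology of the matching complex $M_n$ of the complete
graph is described in \cite{Bouc}. For $\Delta_{m,n}$ and $M_n$ the whole
Laplacian spectrum is known \cite{FH}, \cite{DW}. Lower bounds on the
connectivity of irregular boards appear in \cite{Zie} and \cite{ABKZ}.
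These hold over $\mathbb Z$, so on a full square they cannot pass
$2n/3+O(1)$. The spectral bounds of Aharoni, Berger and Meshulam
\cite{ABM} and of Lew \cite{Lew} apply to all flag complexes. In their
unweighted form they give about $n/2$ for a regular $n\times n$ board of
large degree, however well it expands.

Our vanishing criterion is a variant of Garland's method \cite{Gar}. It
combines the standard formula for the simplicial Laplacian
\cite{DR}, \cite{Lew} with the classical fact that the eigenvalues of a
line graph are at least $-2$.

Our cycles are joins of fundamental classes of the pseudomanifolds
$\Delta_{a,a+1}$, as in \cite{SW}. The cocycle that detects them comes
from merging vertices into colour classes. It is modelled on the
passage from matchings to graphs of bounded degree \cite{RR} and on the
monomial syzygies of \cite{EEL}. For the complete graph, products of
such cycles are studied in \cite{CKR}.

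\section{Boards, graphs and blow-ups}

Every complex contains the empty face. Since we count rooks rather than
dimensions, we write
$$
\cH_j(K):=\widetilde H_{j-1}(K;\mathbb Q)
$$
for the homology carried by the faces with $j$ elements.

Graphs are finite and have no multiple edges. The matchings of a
loopless graph $\Gamma$ form its {\em matching complex} $M(\Gamma)$. A
board $A\subset X\times Y$ is the edge set of a bipartite graph, and
$\Delta(A)$ is the matching complex of this graph. A board
$A\subset X\times X$ is also a digraph on $X$. The faces of $\Omega(A)$
are the families of disjoint directed paths in this digraph. Uncovered
vertices count as paths, so a face with $j$ arcs consists of $|X|-j$
paths.

\begin{defin}
Let $G$ be a graph, possibly with loops. Its {\em blow-up} $G[t]$ has
vertex set $V(G)\times[t]$. Two distinct vertices $(u,a)$ and $(v,b)$
are adjacent if $uv$ is an edge of $G$, and we call $uv$ the {\em type}
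of the edge joining them. The set $\{v\}\times[t]$ is the {\em part}
of $v$.
\end{defin}

For a board $A$, the blow-up $A[t]$ replaces every cell by a full
$t\times t$ square. The blow-up of a single loop is the complete
graph $K_t$.

Let $y$ assign non-negative weights to the edges of $G$. Its {\em size}
$|y|$ is the sum of the weights. The {\em load} $\ell_v(y)$ is the sum of
the weights at $v$, a loop being counted twice. A {\em fractional
matching} is a weighting with all loads at most $1$, and a vertex of
load $1$ is {\em saturated}. A set of vertices is {\em independent} if
it spans no edge and no loop.

\begin{defin}
A fractional matching is {\em maximal} if its unsaturated vertices form
an independent set. We denote by $\mu(G)$ and $\nu(G)$ the smallest and
the largest size of a maximal fractional matching.
\end{defin}

The maximal fractional matchings form the union, over the independent
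sets $I$, of the polytopes $P_I$ of fractional matchings that saturate
every vertex outside $I$. Both extremes are therefore attained. A
fractional matching of largest size is maximal, so $\nu(G)$ is the usual
fractional matching number.

If $G$ is bipartite, the polytopes $P_I$ are integral, being faces of the
bipartite matching polytope \cite{Sch}. Hence for a board, $\mu$ and
$\nu$ are the extreme sizes of ordinary maximal rook placements.

\begin{lema}\label{lem:augment}
For every fractional matching $x^0$ there is a fractional matching $x^1$
of size $\nu(G)$ such that $\ell_v(x^1)\ge\ell_v(x^0)$ for all $v$.
\end{lema}

\begin{pf}
Encode a fractional matching $x$ by the symmetric matrix with entries
$x_{uv}$ off the diagonal and $2x_{vv}$ on it. Its line sums are the
loads, and its total is $2|x|$.

Consider all non-negative matrices, symmetric or not, that are supported
on the edges of $G$ and have line sums at most $1$. Among those whose
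line sums dominate the loads of $x^0$, choose $Q$ with the largest
total. Augmenting along a path lowers no line sum, so $Q$ admits no
augmenting path. By the max-flow theorem, $Q$ has the largest total
among all the matrices considered. Now $(Q+Q^{T})/2$ encodes the
required $x^1$.
\end{pf}

\section{Linear complexes}

For a face $\sigma$ of a finite complex $K$, let $\ext(\sigma)$ be the
set of vertices $e\notin\sigma$ such that $\sigma\cup\{e\}\in K$. Two
distinct elements $e,f\in\ext(\tau)$ {\em conflict} over $\tau$ if
$\tau\cup\{e,f\}\notin K$.

\begin{defin}
The complex $K$ is {\em $r$-linear} if for every face $\tau$ there is a
family of subsets of $\ext(\tau)$, called {\em cliques}, with the
following properties. A conflicting pair lies in exactly one clique, a
non-conflicting pair lies in none, and each element lies in at most $r$
cliques.
\end{defin}

\begin{prop}\label{prop:linear}
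Every matching complex $M(\Gamma)$ is $2$-linear. Every cycle-free
complex $\Omega(A)$ is $3$-linear.
\end{prop}

\begin{pf}
For $M(\Gamma)$, take one clique for each vertex of $\Gamma$, consisting
of the available edges at that vertex.

For a face $\tau$ of $\Omega(A)$, the set $\ext(\tau)$ consists of the
arcs of $A$ that lead from the end of one path of $\tau$ to the
beginning of another. Two such arcs conflict if they have the same tail,
or the same head, or if they join the same two paths in opposite
directions. For distinct arcs these three possibilities exclude one
another. Each of them partitions $\ext(\tau)$ into cliques.
\end{pf}

\begin{theo}\label{thm:vanish}
Let $K$ be $r$-linear and suppose that $\cH_j(K)\ne0$. Then for every
positive weight function $w$ on the vertices of $K$ there is a face
$\sigma$ with $j$ elements such that
$$
w(\ext(\sigma))\le(r-1)\,w(\sigma).
$$
In particular, some face with $j$ elements has at most $(r-1)j$
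extensions.
\end{theo}

\begin{pf}
The case $j=0$ is clear, so let $j\ge1$. We use real coefficients and
regard chains as alternating functions on ordered faces, with the faces
as an orthonormal basis. For a chain $z$ on the faces with $j$ elements,
put
$$
(\partial z)(\tau)=\sum_{e\in\ext(\tau)}\sqrt{w(e)}\,z(e,\tau).
$$
A diagonal change of basis turns $\partial$ into the usual boundary
operator. Its adjoint is
$$
(\delta z)(e_0,\ldots,e_j)=\sum_{i=0}^j(-1)^i\sqrt{w(e_i)}\,
z(e_0,\ldots,\widehat{e_i},\ldots,e_j).
$$
Since $\cH_j(K)\neq0$, we can choose a non-zero cycle $z$ orthogonal to
all boundaries. Then $\partial z=0$ and $\delta z=0$.

Order each face $\tau$ with $j-1$ elements in some way, and put
$u_\tau(e)=\sqrt{w(e)}\,z(e,\tau)$ for $e\in\ext(\tau)$. Expanding the
squares gives
\begin{align*}
\|\partial z\|^2&=\sum_\sigma w(\sigma)z(\sigma)^2
 +\sum_\tau\ \sum_{e\ne f}u_\tau(e)u_\tau(f),\\
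\|\delta z\|^2&=\sum_\sigma w(\ext(\sigma))z(\sigma)^2
 -\sum_\tau\ \sum_{\substack{e\ne f\\ \tau\cup\{e,f\}\in K}}
 u_\tau(e)u_\tau(f),
\end{align*}
where the inner sums run over ordered pairs. When the two lines are
added, only the conflicting pairs survive. For a fixed $\tau$ they
contribute
$$
\sum_{L}\Big[\Big(\sum_{e\in L}u_\tau(e)\Big)^2
-\sum_{e\in L}u_\tau(e)^2\Big]\ \ge\ -r\sum_e u_\tau(e)^2,
$$
with $L$ running over the cliques. Moreover
$\sum_\tau\sum_eu_\tau(e)^2=\sum_\sigma w(\sigma)z(\sigma)^2$.
Consequently
$$
0\ \ge\ \sum_\sigma\big[w(\ext(\sigma))-(r-1)w(\sigma)\big]z(\sigma)^2,
$$
and at least one of the brackets is not positive.
\end{pf}

\begin{cor}\label{cor:leave}
\begin{enumerate}
\item[{\rm(a)}] If $\cH_j(M(\Gamma))\ne0$, then there is a matching of
size $j$ whose uncovered vertices span at most $j$ edges of $\Gamma$.
\item[{\rm(b)}] If $A\subset[n]\times[n]$ and $\cH_j(\Omega(A))\ne0$,
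then there is a cycle-free placement of $j$ rooks whose free rows and
free columns meet in at most $n+j$ cells of $A$.
\end{enumerate}
\end{cor}

\begin{pf}
Apply Theorem~\ref{thm:vanish} with $w=1$. In (b), at most $2j$ of the
cells in question extend the placement. Each of the others closes one of
the $n-j$ paths into a cycle.
\end{pf}

\section{Blocks}

\begin{defin}
A {\em block of size $a\ge0$} in a graph $\Gamma$ consists of distinct
vertices $p_1,\ldots,p_a$ (its rows) and $q_1,\ldots,q_{a+1}$ (its
columns), such that every row is adjacent to every column. Its
{\em fundamental cycle} is the chain
$$
\sum_{\pi\in S_{a+1}}\sgn(\pi)\,
\big[\,p_1q_{\pi(1)},\ldots,p_aq_{\pi(a)}\,\big]
$$
of $M(\Gamma)$.
\end{defin}

This chain is a cycle. Indeed, deleting an edge from one of its terms
leaves two free columns, and exchanging them reverses the sign of $\pi$.
Cycles supported on disjoint vertex sets of $\Gamma$ have a join, which
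is again a cycle of $M(\Gamma)$.

\begin{lema}\label{lem:colour}
Suppose that the vertex set $W$ of a complete graph $K_W$ is partitioned
into $c$ blocks, of sizes $a_i\ge c-i$ for $i=1,\ldots,c$. Let $z$ be
the join of their fundamental cycles. Then there is a rational cocycle
$\varphi$ on $M(K_W)$ with $\varphi(z)\ne0$.
\end{lema}

\begin{pf}
We colour $W$. In the $i$-th block, all the rows and the last column
receive the colour $i$. Another $c-i$ columns receive the colours
$i+1,\ldots,c$, one each. Every remaining column receives a colour
greater than $c$ that is used nowhere else.

Let $T$ be the set of pairs $\{i,\gamma\}$ such that $\gamma\ne i$ is the
colour of a column of the $i$-th block. A pair determines its block,
because $i<\gamma$. Hence $T$ has $j=\sum a_i$ elements, and it contains
every pair of distinct colours from $[c]$. List $T$ block by block,
following the order of the columns.

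For an ordered matching $(e_1,\ldots,e_j)$, look at the pairs of colours
at the ends of its edges. If they form a permutation of the list $T$,
let $\varphi(e_1,\ldots,e_j)$ be the sign of that permutation. Otherwise
let it be $0$.

Suppose that $\varphi(\sigma)\ne0$. A colour $i\le c$ is carried by
$a_i+1$ vertices of the $i$-th block and by one vertex of each earlier
block. It occurs in $a_i+i-1$ members of $T$. A colour greater than $c$
is carried by one vertex and occurs in one member of $T$. So $\sigma$
leaves uncovered exactly one vertex of each colour $1,\ldots,c$, and no
other vertex.

It follows that any edge $e$ extending $\sigma$ has the same pair of
colours as exactly one edge $e'$ of $\sigma$. In the coboundary of
$\varphi$, evaluated on $\sigma\cup\{e\}$, the terms that omit $e$ and
$e'$ cancel. All other terms vanish, since they repeat a pair. Thus
$\varphi$ is a cocycle.

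Finally, consider a term of $z$. If it covers the last column of the
$i$-th block, it contains an edge with both ends of colour $i$, and
$\varphi$ vanishes on it. The remaining terms correspond to tuples of
permutations $\pi_i\in S_{a_i}$. On such a term, both the coefficient in
$z$ and the value of $\varphi$ equal $\prod_i\sgn(\pi_i)$. Therefore
$\varphi(z)=\prod_i a_i!$.
\end{pf}

The next lemma attaches to such a class any number of further rooks,
provided that they can move.

\begin{lema}\label{lem:attach}
Let $\sigma$ be a matching in $\Gamma$, and let $W$ be a set of vertices
not covered by $\sigma$. Assume the following.
\begin{enumerate}
\item[{\rm(i)}] Every edge of $\Gamma$ disjoint from $\sigma$ has both
ends in $W$.
\item[{\rm(ii)}] The matching $\sigma$ has a non-zero coefficient in a
cycle $z'$ of $M(\Gamma)$ that uses no vertex of $W$.
\item[{\rm(iii)}] The set $W$ is partitioned into $c\ge0$ blocks of
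$\Gamma$, of sizes $a_1,\ldots,a_c\ge c$.
\end{enumerate}
Then $\cH_j(M(\Gamma))\ne0$ for $j=|\sigma|+\sum a_i$.
\end{lema}

\begin{pf}
Take $z$ and $\varphi$ from Lemma~\ref{lem:colour}. If $c=0$, let $z$ be
the empty face and put $\varphi(z)=1$. By (i), the link of $\sigma$ is a
subcomplex of $M(K_W)$. Define $\psi(\sigma,\rho)=\varphi(\rho)$ on the
faces $\sigma\cup\rho$ that contain $\sigma$, and $\psi=0$ on all other
faces. Then $\psi$ is a cocycle of $M(\Gamma)$.

The edges occurring in $z$ lie inside $W$. So a term of $z'*z$ contains
$\sigma$ only if its factor from $z'$ is $\sigma$ itself. Hence
$\psi(z'*z)$ is a non-zero multiple of $\varphi(z)$.
\end{pf}

\section{Complexes $M(G[t])$}

Fix a graph $G$ with $s$ vertices and $q\ge1$ edges, loops included, and
put $b=2q(s+1)$. A maximal fractional matching divides the vertices of
$G$ into three sets:
\begin{itemize}
\item the set $I$ of unsaturated vertices,
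\item the set $N$ of neighbours of $I$,
\item the set $Z$ of all remaining vertices.
\end{itemize}
Since $I$ is independent, the three sets are disjoint. Every edge of $G$
either meets $N$ or lies inside $Z$.

\begin{prop}\label{prop:construct}
Let $y/t$ be a maximal fractional matching of $G$. Suppose that each
non-zero weight $y_e$ and each non-zero slack $t-\ell_v(y)$ is at least
$30b^2$. Then there is an integer $j_0$ with
$\big|j_0-|y|\big|\le b$ such that $\cH_j(M(G[t]))\ne0$
\begin{enumerate}
\item[{\rm(a)}] for $j=j_0$;
\item[{\rm(b)}] for $j_0-2b\le j\le j_0$, if $y$ is positive on an edge
inside $Z$;
\item[{\rm(c)}] for $j_0\le j\le j_0+2b$, if $y$ is positive on an edge
inside $N$.
\end{enumerate}
\end{prop}

\begin{pf}
We produce the data required by Lemma~\ref{lem:attach}. Call an edge $e$
of $G$ {\em active} if it lies inside $Z$ and $y_e>0$. Let $Z_0$ be the
set of vertices of $Z$ that lie on no active edge. The whole load $t$ of
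a vertex of $Z_0$ comes from edges leading to $N$.

\smallskip\noindent{\em Step 1: rounding.}
The edges between $Z_0$ and $N$ form a bipartite graph. By total
unimodularity \cite{Sch}, their weights can be rounded, up or down, so
that their sum at each vertex is also rounded up or down. Round all
other weights down, and call the resulting integers $n_e$.

The loads in $Z_0$ still equal $t$. At a vertex of $N$, the old load
splits as $\alpha+\beta=t$, where $\alpha$ comes from $Z_0$. The new load
is at most $\lceil\alpha\rceil+\lfloor\beta\rfloor=t$. No other load has
increased, and no load has dropped by more than $2q$.

\smallskip\noindent{\em Step 2: saturating $N$.}
Bring the load of each vertex of $N$ back to $t$ by increasing $n_e$ on
an edge that joins it to $I$. This adds at most $2qs$ to the size. The
slacks in $I$ are large enough to permit it, and each of them remains at
least $q$.

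Choose a matching $\theta$ of $G[t]$ with $n_e$ edges of each type $e$.
Let $\sigma\subset\theta$ consist of the edges whose type meets $N$. Let
$W$ be the set of vertices in the parts of $Z$ that $\sigma$ does not
cover. The matching $\sigma$ covers the parts of $N$ and of $Z_0$
completely. In particular it covers every neighbour of the parts of $I$,
so condition (i) holds.

\smallskip\noindent{\em Step 3: the cycle through $\sigma$.}
For each type $e=uv$ occurring in $\sigma$, with the notation chosen so
that $u\in N$, we form a block. Every edge of $\sigma$ of this type
supplies a row in the part of $u$ and a column in the part of $v$. As the
extra column we take a vertex not covered by $\theta$, in the part of a
neighbour of $u$ that belongs to $I$.

There are at most $q$ types, so the extra columns can be chosen
distinct. The join of the fundamental cycles of these blocks avoids $W$
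and contains $\sigma$ with coefficient $\pm1$. This is condition (ii).

\smallskip\noindent{\em Step 4: the partition of $W$.}
The set $W$ consists of the ends of the edges of
$\theta\setminus\sigma$, all of which have active type, and of at most
$2qs$ further vertices, which we call {\em spare}. A spare vertex lies in
the part of some $v\in Z\setminus Z_0$. Assign it to an active edge
at $v$.

Next, for every active $e$, discard one edge of type $e$ from $\theta$.
Declare its two ends spare and assign them to $e$. There are now
$c\le b$ spare vertices, and each active edge has at least one assigned
to it.

Share the remaining edges of each active type $e=uv$, as evenly as
possible, among the spare vertices assigned to $e$. A spare vertex in
the part of $v$ forms a block together with its share. Each edge of the
share supplies a row in the part of $u$ and a column in the part of $v$,
and the spare vertex is the extra column. These blocks partition $W$.
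Their sizes are at least $\lfloor(30b^2-2)/b\rfloor\ge c$, so condition
(iii) holds.

\smallskip
Let $j_0$ be the number of edges of $\theta$ that have not been
discarded. Steps 1, 2 and 4 changed the size by at most $q$, $2qs$ and
$q$ respectively, so $\big|j_0-|y|\big|\le b$. Lemma~\ref{lem:attach}
now gives (a).

For (b), discard $m\le2b$ additional edges of one active type in Step~4,
and treat their ends in the same way. Then $c\le5b$, while at least
$30b^2-2-2b\ge25b^2$ edges of each active type remain. The blocks still
have size at least $5b$, and we obtain $j=j_0-m$.

For (c), take an edge $e$ inside $N$ with $y_e>0$, and lower $n_e$ by
$m\le2b$ before Step~2. Then Step~2 adds $2m$ more edges, for which the
slacks in $I$ still suffice. We obtain $j=j_0+m$.
\end{pf}

We can now prove the main result.

\begin{theo}\label{thm:main}
Let $G$ be a graph with $s$ vertices and at least one edge, loops being
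allowed. Put $\mu=\mu(G)$ and $\nu=\nu(G)$.
\begin{enumerate}
\item[{\rm(a)}] For every $t$, the group $\cH_j(M(G[t]))$ vanishes unless
$$
\mu t-s\big(\sqrt{st}+1\big)\le j\le\nu t .
$$
\item[{\rm(b)}] There is a constant $C=C(G)$ such that, for all large
$t$, the group $\cH_j(M(G[t]))$ is non-zero for every integer $j$ with
$$
\mu t+C\le j\le\nu t-C .
$$
It is also non-zero for some $j$ with $|j-\mu t|\le C$.
\end{enumerate}
\end{theo}

\begin{pf}
(a) Suppose that $\cH_j(M(G[t]))\ne0$. By Corollary~\ref{cor:leave},
there is a matching of size $j$ whose uncovered vertices span at most
$j\le st/2$ edges. Let $y_e$ be the number of its edges of type $e$.
Then $y/t$ is a fractional matching, so $j\le\nu t$.

Let $J$ be the set of vertices of $G$ whose part contains more than
$\sqrt{st}+1$ uncovered vertices. An edge or a loop inside $J$ would
produce more than $st/2$ edges on the uncovered vertices. So $J$ is
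independent.

As long as some edge of $G$ has all its ends of load less than $t$,
raise its weight until one end reaches load $t$. The process stops at
$t$ times a maximal fractional matching, hence at a size of at least
$\mu t$. Every edge that was raised has an end outside $J$. The total
increase is therefore at most the total slack outside $J$, which is at
most $s(\sqrt{st}+1)$.

\smallskip
(b) Let $x^0$ be a maximal fractional matching of size $\mu$. For large
$t$, Proposition~\ref{prop:construct}(a) applies to $y=tx^0$. This proves
the last assertion, and we may now assume that $\mu<\nu$.

Take $x^1$ from Lemma~\ref{lem:augment}, and put
$x^\lambda=(1-\lambda)x^0+\lambda x^1$ for $0<\lambda<1$. All these
fractional matchings have the same support, and they have the same
unsaturated vertices as $x^0$. So they are maximal and share the sets
$I,N,Z$. Their non-zero weights and slacks are at least
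$\varepsilon\min\{\lambda,1-\lambda\}$, where $\varepsilon>0$ depends
only on $x^0$ and $x^1$.

The common support contains an edge inside $Z$ or an edge inside $N$.
Otherwise each of its edges would have exactly one end in $N$, and
$|x^\lambda|=|N|$ would not depend on $\lambda$.

Let $\mu t+C\le j\le\nu t-C$. If the support contains an edge inside
$Z$, choose $\lambda$ with $t|x^\lambda|=j+b$. If it does not, choose
$\lambda$ with $t|x^\lambda|=j-b$. In both cases
$$
t\min\{\lambda,1-\lambda\}\ge\frac{C-b}{\nu-\mu}.
$$
Thus $y=tx^\lambda$ satisfies the hypothesis of
Proposition~\ref{prop:construct} once $C$ is large enough. In the first
case $j\le j_0\le j+2b$, and part (b) of that proposition applies. In the
second case $j-2b\le j_0\le j$, and part (c) applies.
\end{pf}

\begin{cor}\label{cor:boards}
Let $A$ be a non-empty board, and let $\mu$ and $\nu$ be the smallest and
the largest size of a maximal rook placement on $A$. As $t\to\infty$:
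\begin{enumerate}
\item[{\rm(a)}] the first non-zero reduced rational homology of
$\Delta(A[t])$ lies in dimension $\mu t+O(\sqrt t)$;
\item[{\rm(b)}] $\Delta(A[t])$ has rational homology in every dimension
from $\mu t+O(1)$ to $\nu t-O(1)$;
\item[{\rm(c)}] if $A\subset[s]\times[s]$, then $\cH_j(\Omega(A[t]))=0$
for $j<\mu t-2s\sqrt{2st}$.
\end{enumerate}
\end{cor}

\begin{pf}
Parts (a) and (b) are the bipartite case of Theorem~\ref{thm:main}. For
(c), suppose that the group is non-zero. Corollary~\ref{cor:leave}(b)
gives a placement of $j$ rooks whose free lines meet in at most $2st$
cells. Among the $2s$ lines of $A$, those with more than $\sqrt{2st}$
free copies form an independent set. Raising the weights as in the proof
of Theorem~\ref{thm:main}(a) gives $\mu t\le j+2s\sqrt{2st}$.
\end{pf}

\begin{exam}{\rm
The L-shaped board with three cells has $\mu=1$ and $\nu=2$. So a square
of side $2t$ with one quadrant removed has rational homology in all
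dimensions from $t+O(1)$ to $2t-O(1)$. The full square has it only in the
top $O(\sqrt t)$ dimensions.

For a triangle, $\mu=1$ and $\nu=3/2$. The matching complex of
$K_{t,t,t}$ therefore has rational homology in all dimensions from
$t+O(1)$ to $3t/2-O(1)$, and none below $t-O(\sqrt t)$.}
\end{exam}

\section{Tightness of the bounds}\label{sec:tight}

\subsection{Complete graphs and full boards}

Consider $M_n$ and put $k=n-2j\ge0$. Corollary~\ref{cor:leave} shows that
$\cH_j(M_n)\ne0$ implies $\binom k2\le j$, that is, $k^2\le n$.
Conversely, if $k\ge1$ and $k^2\le n$, then the $n$ vertices can be
partitioned into $k$ blocks as in Lemma~\ref{lem:colour}, and
$\cH_j(M_n)\ne0$. We recover the range known from \cite{Bouc}. In
particular, the order $\sqrt t$ of the error in
Theorem~\ref{thm:main}(a) cannot be lowered. For $\Delta_{m,n}$, the
necessary condition $(m-j)(n-j)\le j$ is the one found in \cite{FH}.

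For $\Omega_n$ and $k=n-j$, every face with $j$ arcs has $k(k-1)$
extensions. Theorem~\ref{thm:vanish} gives
$$
\cH_{n-k}(\Omega_n)=0\qquad\mbox{whenever}\quad k(k+1)>2n .
$$
This is the rational form of a bound proposed by Ault and Fiedorowicz,
who point out in \cite{AF} that the groups with smaller $k\ge1$ are
non-zero. So the factor $r-1$ in Theorem~\ref{thm:vanish} is optimal for
$r=2$ and for $r=3$.

We expect the rest of Corollary~\ref{cor:boards} to hold for cycle-free
complexes too. It does when the digraph $A$ has no cycles, since then
$\Omega(A[t])=\Delta(A[t])$.

\bigskip\noindent
{\bf Conjecture}: Statements (a) and (b) of Corollary~\ref{cor:boards}
hold with $\Omega(A[t])$ in place of $\Delta(A[t])$, for every non-empty
board $A\subset[s]\times[s]$.

\subsection{Expanding and random boards}

\begin{prop}\label{prop:expander}
Let $A\subset[n]\times[n]$ have $D\ge1$ cells in each row and each
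column, and let $\lambda$ be the second largest singular value of its
$0/1$ matrix. Then $\cH_j(\Delta(A))$ and $\cH_j(\Omega(A))$ vanish for
$$
j<n\Big(1-\frac\lambda D-\sqrt{\frac2D}\,\Big).
$$
\end{prop}

\begin{pf}
Put $k=n-j$. By the expander mixing lemma, any $k$ rows and $k$ columns
meet in at least $Dk^2/n-\lambda k$ cells of $A$. If either group is
non-zero, Corollary~\ref{cor:leave} gives $Dk^2/n-\lambda k\le2n$. Hence
$k\le\lambda n/D+n\sqrt{2/D}$.
\end{pf}

Random boards show that rational coefficients are essential, even in
the absence of symmetry. We use the following fact from
\cite[Theorem~5.4]{SW}; see also \cite[Section~8]{VZ}. If $n=3m+2$, then
$\widetilde H_{2m}(\Delta_{n,n};\mathbb Z)\cong\mathbb Z_3$. A generator
is the join of $m+1$ two-point complexes $\Delta_{2,1}$ and $m$ two-point
complexes $\Delta_{1,2}$, placed on pairwise disjoint rows and columns.

\begin{prop}\label{prop:random}
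Let $A$ contain each cell of $[n]\times[n]$ independently with
probability $p$, where $np\to\infty$. Fix $\varepsilon>0$. With
probability tending to $1$, the following hold.
\begin{enumerate}
\item[{\rm(a)}] $\cH_j(\Delta(A))=0$ for
$j\le n-(1+\varepsilon)\sqrt{n/p}$, and $\cH_j(\Omega(A))=0$ for
$j\le n-(1+\varepsilon)\sqrt{2n/p}$.
\item[{\rm(b)}] If $n=3m+2$ and $p\ge4\log n/n$, then
$\widetilde H_{2m}(\Delta(A);\mathbb Z)$ is a finite group of order
divisible by $3$.
\end{enumerate}
\end{prop}

\begin{pf}
Let $h\in\{1,2\}$ and $k=\lceil(1+\varepsilon)\sqrt{hn/p}\,\rceil$, so
that $k=o(n)$. A fixed $k\times k$ subboard contains on average at least
$(1+\varepsilon)^2hn$ cells of $A$. By Chernoff's bound, the probability
that it contains at most $hn$ is exponentially small in $n$. There are
only $\binom nk^2=e^{o(n)}$ such subboards. So (a) follows from
Corollary~\ref{cor:leave}.

For (b), split the rows into sets $R_1,R_2,R_3$ of sizes $m+1,m+1,m$.
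Choose disjoint sets of columns $C_1,C_2,C_3$ of sizes $m+1,m,m$. By the
Erd\H os--R\'enyi threshold \cite{ER}, with probability tending to $1$
the board contains a perfect matching in each of
$$
R_1\times C_1,\qquad R_2\times C_1,\qquad R_3\times C_2,\qquad
R_3\times C_3 .
$$
Together these matchings carry a generator of the kind described above.
Hence $\widetilde H_{2m}(\Delta(A);\mathbb Z)$ maps onto $\mathbb Z_3$.
The group is finite by (a).
\end{pf}

\section{Cycle-free transversals}

We need a homological form of a theorem of Aharoni and Berger \cite{AB};
for partition matroids it appears in \cite{Mes}. We include a proof in
order to cover rational coefficients. Let $K\setminus F$ denote the
complex of faces of $K$ disjoint from $F$.

\begin{lema}\label{lem:hall}
Let $K$ be a complex whose vertices belong to a loopless matroid, and let
$m\ge1$. Suppose that $\cH_j(K\setminus F)=0$ whenever $F$ is a flat and
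$0\le j<m-\operatorname{rk}F$. Then $K$ has an independent face with $m$
elements.
\end{lema}

\begin{pf}
Let $L$ be the order complex of the flats of rank less than $m$. Let
$L'\subset L$ be the order complex of the non-empty ones. Then $L$ is a
cone over $L'$. Write $C$ for augmented rational chains.

We construct a chain map $f:C(L)\to C(K)$, equal to the identity in
degree $-1$, which sends a simplex $\gamma=(F_0<\cdots<F_l)$ into
$C(K\setminus F_0)$. Suppose that $f$ is defined in degrees below $l$.
Then $f(\partial\gamma)$ is a cycle of $K\setminus F_0$. It bounds there,
because $l<m-\operatorname{rk}F_0$, and this defines $f(\gamma)$.

Assume that the conclusion fails. Then the closure of every non-empty
face of $K$ is a vertex of $L'$. Barycentric subdivision followed by
closure gives a chain map $g:C(K)\to C(L')$. The restriction of $gf$ to
$C(L')$ factors through the acyclic complex $C(L)$. So the alternating
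sum of its traces is zero.

However, $gf(\gamma)$ involves only closures of non-empty sets disjoint
from $F_0$, and none of them equals $F_0$. Hence the trace is $0$ in
every non-negative degree. In degree $-1$ it is $1$, a contradiction.
\end{pf}

\begin{theo}\label{thm:transversal}
Let the cells of $[n]\times[n]$ be the elements of a matroid in which
every row is independent. Then there is an independent cycle-free rook
placement with at least $n-\sqrt{2n}$ rooks.
\end{theo}

\begin{pf}
Let $d\ge0$ be the least integer with $(d+1)(d+2)>2n$, so that
$d\le\sqrt{2n}$. Put $m=n-d$; we may assume that $m\ge1$.

A flat $F$ of rank $i$ has at most $i$ cells in each row. Consider a face
of $\Omega_n\setminus F$ with $j<m-i$ arcs, and put $k=n-j\ge d+i+1$.
Its free rows and columns meet in at least $k(k-i)$ cells outside $F$.
Moreover
$$
k(k-i)-(n+j)=k(k-i+1)-2n\ge(d+1)(d+2)-2n>0 .
$$
By Corollary~\ref{cor:leave}(b), $\cH_j(\Omega_n\setminus F)=0$. Now
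apply Lemma~\ref{lem:hall}.
\end{pf}

In particular, a properly coloured complete digraph has a rainbow path
forest with at least $n-\sqrt{2n}$ arcs. It is enough that the arcs
leaving each vertex have distinct colours. Benzing, Pokrovskiy and
Sudakov \cite{BPS} obtained $n-O(n^{2/3})$ for proper colourings. For
large Latin squares much more is known, since Bowtell, Montgomery,
M\"uyesser and Pokrovskiy \cite{BMMP} have proved the bound $n-2$
conjectured by Gy\'arf\'as and S\'ark\"ozy.
Theorem~\ref{thm:transversal} holds for every $n$ and every matroid, and
it assumes nothing about the columns.

\section{A relative of the chessboard complex}

The link between homology and the smallest maximal faces is not confined
to rooks. Let $\Lambda_n$ be the complex of partial Latin squares of
order $n$. Its vertices are the triples (row, column, symbol), and its
faces are the sets in which no two triples agree in two coordinates. The
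smallest maximal faces have about $n^2/2$ elements \cite{HR}, and the
counting argument behind this fact also gives the following.

\begin{prop}
$\cH_j(\Lambda_n)=0$ for $j\le n^2/2-n$. If $n$ is even, then
$\cH_{n^2/2}(\Lambda_n)\ne0$.
\end{prop}

\begin{pf}
The complex is $3$-linear, with a clique for each choice of two
coordinates and their values. Consider a face with $j$ filled cells, of
which $f_u$ lie in row $u$ and $g_v$ lie in column $v$. An empty cell
$(u,v)$ admits at least $n-f_u-g_v$ symbols. By the Cauchy--Schwarz
inequality, the number of extensions is at least
$$
n(n^2-j)-\sum_uf_u(n-f_u)-\sum_vg_v(n-g_v)\ \ge\
(n^2-j)\Big(n-\frac{2j}n\Big).
$$
This exceeds $2j$ when $j\le n^2/2-n$, so Theorem~\ref{thm:vanish}
applies.

Now let $n$ be even. Fill two disjoint diagonal subsquares of order $n/2$
with Latin squares, one on the symbols $1,\ldots,n/2$ and one on the
remaining symbols. The result is a maximal face $\sigma$, so its
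indicator is a cocycle. In any set of filled cells we may add $n/2$ to
the symbols, modulo $n$, and we again obtain a face. These faces form
the boundary of a cross-polytope, and the cocycle is non-zero on its
fundamental cycle.
\end{pf}

\begin{thebibliography}{BMMP}
\small

\bibitem[AB]{AB} R.~Aharoni, E.~Berger, The intersection of a matroid
and a simplicial complex, {\em Trans. Amer. Math. Soc.} 358 (2006).

\bibitem[ABKZ]{ABKZ} R.~Aharoni, E.~Berger, D.~Kotlar, R.~Ziv, On a
conjecture of Stein, {\em Abh. Math. Semin. Univ. Hambg.} 87 (2017).

\bibitem[ABM]{ABM} R.~Aharoni, E.~Berger, R.~Meshulam, Eigenvalues and
homology of flag complexes and vector representations of graphs,
{\em Geom. Funct. Anal.} 15 (2005).

\bibitem[AF]{AF} S.~Ault, Z.~Fiedorowicz, Symmetric homology of
algebras, arXiv:0708.1575.

\bibitem[BPS]{BPS} F.~Benzing, A.~Pokrovskiy, B.~Sudakov, Long directed
rainbow cycles and rainbow spanning trees, arXiv:1711.03772.

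\bibitem[BLV\v Z]{BLVZ} A.~Bj\"orner, L.~Lov\'asz, S.~Vre\'cica,
R.~\v Zivaljevi\'c, Chessboard complexes and matching complexes,
{\em J. London Math. Soc.} 49 (1994).

\bibitem[Bo]{Bouc} S.~Bouc, Homologie de certains ensembles de
2-sous-groupes des groupes sym\'etriques, {\em J. Algebra} 150 (1992).

\bibitem[BMMP]{BMMP} C.~Bowtell, R.~Montgomery, A.~M\"uyesser,
A.~Pokrovskiy, A proof of Andersen's rainbow path conjecture for large
$n$, arXiv:2608.06369.

\bibitem[CKR]{CKR} A.~Conca, L.~Katth\"an, V.~Reiner, The Koszul
homology algebra of the second Veronese is generated by the lowest
strand, arXiv:1710.04293.

\bibitem[DW]{DW} X.~Dong, M.~Wachs, Combinatorial Laplacian of the
matching complex, {\em Electron. J. Combin.} 9 (2002).

\bibitem[DR]{DR} A.~Duval, V.~Reiner, Shifted simplicial complexes are
Laplacian integral, {\em Trans. Amer. Math. Soc.} 354 (2002).

\bibitem[EEL]{EEL} L.~Ein, D.~Erman, R.~Lazarsfeld, A quick proof of
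nonvanishing for asymptotic syzygies, {\em Algebr. Geom.} 3 (2016).

\bibitem[ER]{ER} P.~Erd\H os, A.~R\'enyi, On random matrices,
{\em Publ. Math. Inst. Hungar. Acad. Sci.} 8 (1964).

\bibitem[FH]{FH} J.~Friedman, P.~Hanlon, On the Betti numbers of
chessboard complexes, {\em J. Algebraic Combin.} 8 (1998).

\bibitem[Ga]{Gar} H.~Garland, $p$-adic curvature and the cohomology of
discrete subgroups of $p$-adic groups, {\em Ann. of Math.} 97 (1973).

\bibitem[HR]{HR} P.~Hor\'ak, A.~Rosa, Maximal partial Latin squares, in
{\em Graphs, Matrices, and Designs}, Dekker, 1993.

\bibitem[Le]{Lew} A.~Lew, Laplacian eigenvalues of independence
complexes via additive compound matrices, {\em Discrete Anal.} 2024:15.

\bibitem[Me]{Mes} R.~Meshulam, Domination numbers and homology,
{\em J. Combin. Theory Ser. A} 102 (2003).

\bibitem[RR]{RR} V.~Reiner, J.~Roberts, Minimal resolutions and the
homology of matching and chessboard complexes, {\em J. Algebraic
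Combin.} 11 (2000).

\bibitem[Sc]{Sch} A.~Schrijver, {\em Combinatorial Optimization},
Springer, 2003.

\bibitem[SW]{SW} J.~Shareshian, M.~Wachs, Torsion in the matching
complex and chessboard complex, {\em Adv. Math.} 212 (2007).

\bibitem[V\v Z]{VZ} S.~Vre\'cica, R.~\v Zivaljevi\'c, Cycle-free
chessboard complexes and symmetric homology of algebras,
arXiv:0710.5252.

\bibitem[Zi]{Zie} G.~Ziegler, Shellability of chessboard complexes,
{\em Israel J. Math.} 87 (1994).

\end{thebibliography}
\end{document}
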